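\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newtheorem{propo}{Proposition}[subsection]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\,\vert\,}

\begin{document}
\title{Homotopy classification of words and phrases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify Turaev's nanowords and nanophrases up to homotopy, over any alphabet with involution. Every phrase can be brought to minimal length without adding letters, and the result is unique up to third moves. Hence homotopy is decidable and the monoid of nanowords is free. The main case is that of Gauss words, or long free knots.
\end{abstract}
\maketitle

\section{Introduction}

We solve the homotopy classification problem for nanowords and nanophrases. A phrase can always be shortened to its minimal length without being lengthened on the way, and the outcome is unique up to the moves that preserve length. This is an exact analogue of Tits' solution of the word problem in Coxeter groups \cite{ti}.

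In \cite{tu1}, Turaev built coalgebras of words and phrases by excising the factor enclosed between two letters. For words whose letters come in pairs, this operation imitates the smoothing of a curve at a double point. The words of this kind described in \cite{tu1} are the unlaced ones. They correspond to planar rooted trees, and they are the words that can be erased by deleting factors $AA$. In \cite{tu2}, Turaev added two more moves imitating deformations of curves, and labelled the letters by a set $\alpha$ with involution. He called the computation of the resulting monoid $\N_\bullet(\alpha)$ the principal aim of the theory, and classified the nanowords of length at most $6$.

The problem splits along the orbits of the involution \cite{gi2}. Words over a two-element orbit encode curves on oriented surfaces, to which the theorems of Hass--Scott \cite{hs} and de Graaf--Schrijver \cite{gs} apply; see \cite{ca}, \cite{fr}, \cite{ch}. The difficulty lies with the fixed points, that is, with unlabelled Gauss words. Turaev suggested that these might all be contractible. Gibson \cite{gi1} and Manturov \cite{ma1} showed that they are not. Fukunaga, Yamaguchi and Yamanoi \cite{fyy} classified the Gauss words with at most five letters, apart from one pair of classes. Gibson \cite{gi2} recorded the decidability of homotopy as an open problem. The closest general result I know is Manturov's solution of the word problem for free braids by means of Coxeter groups \cite{ma2}.

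A Gauss word can be drawn on many surfaces, and a sequence of moves need not be realizable on any one of them. We follow a removable bigon through such a sequence. Whenever the surface has to be changed, the damage to the bigon is confined to an annulus or a M\"obius band. We keep a record of these places, and prove that the bigon prevents the damage from spreading.

Section 2 states the results and reduces them to one proposition. Section 3 treats arcs on a fixed surface, and Section 4 describes the moves that the surface fails to realize. The record just mentioned, called a certificate, is defined in Section 5. In Section 6 we show that certificates survive all third moves.

Throughout the paper, $\alpha$ is a set with an involution $\tau$. Surfaces are compact, possibly disconnected and non-orientable, and each of their components has non-empty boundary.

\section{Reduced phrases}

\subsection{Nanophrases}
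A {\it Gauss phrase} is a sequence $(w_1\V\cdots\V w_k)$ of possibly empty words in which every letter that occurs does so exactly twice. Its {\it rank} is the number of distinct letters. A {\it nanophrase} is a Gauss phrase with a label $|A|\in\alpha$ on each letter $A$, considered up to renaming the letters \cite{tu3}. For $k=1$ it is a {\it nanoword}. A {\it factor} is a string of consecutive letters of one of the words.

A {\it deletion} erases a factor $AA$, or erases two disjoint factors $AB,BA$ or $AB,AB$ with $|B|=\tau|A|$.

Suppose that three disjoint factors read, from left to right, $AB$, $AC$, $BC$, each possibly reversed. Set $d_i=1$ if the $i$-th factor is reversed and $d_i=0$ otherwise. If
$$\tau^{d_3}|A|=\tau^{d_2}|B|=\tau^{d_1}|C|,$$
we may reverse all three factors. This is a {\it flip}.

{\it Homotopy} is the equivalence relation generated by deletions and flips. It is the homotopy of \cite{tu2}: Turaev's three moves are among ours, and ours follow from his by \cite[Section 3.2]{tu2}.

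\subsection{The classification}
A nanophrase is {\it reduced} if no nanophrase obtained from it by flips admits a deletion. Flips and deletions clearly bring every nanophrase to a reduced one.

\begin{theor}\label{main}
Two reduced nanophrases are homotopic if and only if they are related by flips. In particular, a nanophrase is reduced if and only if it has minimal rank in its homotopy class.
\end{theor}

The proof begins in Section \ref{peaks} and occupies the rest of the paper.

\begin{corol}
For finite $\alpha$, there is an algorithm that decides whether two nanophrases are homotopic and finds all shortest representatives of a homotopy class.
\end{corol}
\begin{proof}
List the finitely many phrases obtainable by flips. If one of them admits a deletion, perform it and start again. Compare the final lists.
\end{proof}

Homotopy of arbitrary words is defined in \cite{tu2} through associated nanowords, so it is decidable too. Recall that $\N_\bullet(\alpha)$ is the monoid of homotopy classes of nanowords under concatenation. Call a non-empty nanoword {\it prime} if it is not a concatenation of two non-empty nanowords.

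\begin{corol}
The monoid $\N_\bullet(\alpha)$ is freely generated by the flip classes of reduced prime nanowords. The minimal rank is additive on $\N_\bullet(\alpha)$.
\end{corol}
\begin{proof}
View letters as vertices and two-letter factors as edges. The factors used by a move form a cycle, whereas the edge joining $u$ to $v$ in a product $uv$ lies on no cycle. So every move in $uv$ takes place in $u$ or in $v$. Hence products of reduced nanowords are reduced, and flips respect the decomposition into primes. Now apply Theorem \ref{main}.
\end{proof}

\subsection{Example}
Let $\alpha$ have one element. The words $ABCDBEACED$ and $ABCDECAEBD$ admit no deletion. Each admits just one flip, which transforms it into the other. So they are not homotopic to $ABCADBECDE$. This is the case left open in \cite{fyy}.

\subsection{Colours}\label{peaks}
Fix a flip class of nanophrases of rank $n$. Two deletions, applied to members of this class, have the same {\it colour} if their results are homotopic through nanophrases of rank less than $n$.

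\begin{propo}\label{peak}
All deletions in a flip class have the same colour.
\end{propo}

This implies Theorem \ref{main}. Indeed, take a chain of moves between two reduced phrases, and let $n$ be its largest rank. If $n$ exceeds the ranks of both ends, the proposition lets us bypass every stretch of rank $n$. So we may assume that one end has rank $n$. This end is reduced, and therefore the whole chain consists of flips.

\begin{lemma}\label{orbit}
It suffices to prove Proposition \ref{peak} when $\alpha$ is a single orbit of $\tau$.
\end{lemma}
\begin{proof}
Each move involves letters over one orbit $\omega$. The moves of $p$ over $\omega$ are the moves of the phrase $p_\omega$ obtained by replacing every entry of every other letter by a vertical bar. Flips over different orbits are independent.

Consider a deletion over $\omega$ in $p$ and a deletion in a flip-equivalent phrase $p'$. Let $p^*$ agree with $p$ over $\omega$ and with $p'$ over the other orbits. The first deletion applies to $p^*$ and keeps its colour. If the second is over $\omega$, apply the one-orbit case to $p^*_\omega$ and $p'_\omega$. Otherwise the second also applies to $p^*$ and keeps its colour, and there the two deletions commute.
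\end{proof}

\section{Drawings of phrases}

\subsection{Arcs on a surface}
A {\it system} is a finite family of proper arcs in general position on a surface $S$. Reading the crossings along the arcs gives a Gauss phrase. The complementary regions are {\it faces}. The usual moves across empty monogons, bigons and triangles are {\it facial} deletions and flips. Systems are taken up to isotopy, and homotopies fix the ends.

The lifts of the arcs to the universal cover are {\it lines}. A system is {\it tight} if its lines are embedded and any two cross at most once; otherwise it is {\it slack}. In a tight system, two lines cross exactly when their ends are linked. Thus a tight system has the fewest crossings in its homotopy class, and any homotopic system with as many crossings is tight.

The next lemma is a version for arcs of the results of \cite{hs}, \cite{gs}, and the proof adapts their method of straightening in discs.

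\begin{lemma}\label{surf}
Every system can be made tight by facial flips and deletions. Homotopic tight systems are related by facial flips.
\end{lemma}
\begin{proof}
For a disc this is Ringel's theorem; see \cite{gs}. In general, cut $S$ into discs by disjoint proper arcs $\eta_i\cong[0,1]$ missing the ends of the system, so that the two sides of each $\eta_i$ lie in different discs. These two discs glue along $\eta_i$ to a disc $Q_i$. Parametrize both halves of $\partial Q_i$ by $[0,1]$, compatibly with the ends of $\eta_i$, so that each $\eta_j$ in them corresponds affinely to a proper subinterval.

By the case of a disc, we can make the system tight in $Q_i$ in the following way. An arc with both ends in one half misses $\eta_i$. An arc joining the two halves, with parameters $s$ and $t$, meets $\eta_i$ only at $(s+t)/2$. Coincidences are resolved by arbitrarily small perturbations.

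Do this for all $i$ in cyclic order, repeatedly. The number of points on the $\eta_i$ does not increase. Once it is stable, each arc meets the $\eta_i$ in the reduced sequence determined by its homotopy class. A round then acts on the coordinates of these points as a contraction in the maximum norm. So they converge to a limit depending only on the homotopy class.

A limit coordinate is an affine function of the parameter of the initial end of its arc. The coefficient is non-zero, and its absolute value strictly decreases along the arc. So for generic parametrizations the limit points are distinct, and after finitely many rounds we reach a system determined, up to facial flips, by the homotopy class.

This system is tight. Indeed, the differences of the coordinates of two lines, along the lifts of the $\eta_i$ that both meet, satisfy $d_k=a_kd_{k-1}+b_kd_{k+1}$ with $a_k,b_k>0$ and $a_k+b_k\le1$. Such a sequence changes sign at most once.
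\end{proof}

A {\it reduction} is a sequence of facial flips followed by a facial deletion. By the lemma, a system is slack if and only if it has a reduction, and all its reductions end in deletions of one colour. We call it the colour of the system.

\subsection{Drawings}\label{draw}
The crossings divide the arcs into {\it edges}. A {\it corner} is a pair of non-opposite half-edges at a crossing. A {\it turning path} is an edge path that uses a corner at every crossing it passes. For $r=1,2,3$, an {\it $r$-gon}, or {\it polygon}, is a closed turning path through $r$ distinct crossings. These notions depend only on the Gauss phrase. Labels aside, deletions correspond to 1-gons and 2-gons, and flips to 3-gons. An edge is a position in a word, so it keeps its identity under flips.

A {\it drawing} is a system whose faces are discs and which has an end on every boundary circle. To build one, take a disc for each crossing and a band for each edge, attach the free ends of the bands to collars of boundary circles, and cap off the faces. Each band can be attached in two ways; passing from one to the other is {\it twisting} the edge. To {\it cut} an edge is to replace it by two edges ending on two new boundary circles. The reverse operation is {\it gluing}.

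A sequence of facial moves remains valid if we twist or cut an edge that is not a side of any face it uses. It also survives gluing, and any rearrangement of the ends on boundary circles. We use these facts constantly. Moves of a cut phrase are moves of the original one, so a slack drawing of a cut phrase defines a colour for the original phrase.

A slack drawing has a {\it lens}: a disc in the universal cover bounded by a loop of one line or by segments of two lines. These segments are its {\it sides}, and their common ends are its {\it tips}. If a lens contains no lift of an edge, the drawing remains slack when that edge is cut.

An edge of a polygon is {\it twisted} if the corners at its two ends lie on opposite sides of it. A polygon bounds a face exactly when it has no twisted edge.

\begin{lemma}\label{flat}
Proposition \ref{peak} holds if $\alpha=\{a,\tau a\}$ with $a\ne\tau a$.
\end{lemma}
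\begin{proof}
Draw the phrase on an oriented surface so that the second passage through $A$ crosses the first from right to left exactly when $|A|=a$. The edge of a 1-gon is then untwisted. The edges of a 2-gon are untwisted exactly when $|B|=\tau|A|$. The first edge of a 3-gon is untwisted exactly when $\tau^{d_3}|A|=\tau^{d_2}|B|$, and similarly for the other two. So the moves of the nanophrase are the facial moves, and Lemma \ref{surf} applies.
\end{proof}

From now on all phrases are unlabelled. They have no closed components, and we shall often use the following consequence: the ends of $k$ disjoint pieces of the arcs cannot be joined to one another by $k$ further pieces.

\subsection{Legs and sectors}\label{legs}
Consider a tight drawing. A {\it rim} is a boundary component of the universal cover. A {\it cap} is a line with both ends on one rim. Take a boundary circle with $v$ ends, in a component other than a disc, and a rim $\beta$ over it. The edges ending on $\beta$ are its {\it legs}; we number them consecutively by the integers. {\it Line $p$} is the line starting with leg $p$, and the {\it sector} $(p,p+1)$ is the interval of $\beta$ between two adjacent legs. We write $g$ for the deck transformation $p\mapsto p+v$.

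The circle is {\it regular} if $\beta$ has no caps and the component is not an annulus or a M\"obius band. Suppose this is so. The other rims are linearly ordered from left to right, as seen from $\beta$. Let $f(p)$ be the rim on which line $p$ ends. No non-trivial deck transformation preserves a pair of rims. Hence
$$f(p+v)>f(p),$$
and the lines joining $\beta$ to a given rim project to distinct arcs.

Lines $p<q$ cross if $f(p)>f(q)$, and do not cross if $f(p)<f(q)$. If $f(p)\ge f(q)$, they are the sides of a disc with {\it base} $[p,q]$. This disc is a {\it triangle} if they cross, and otherwise a {\it band}, with a second base on $f(p)$.

\begin{lemma}\label{descent}
If lines $p,p+1$ of a tight drawing cross, then facial flips turn the face at the sector $(p,p+1)$ into a triangle based on this sector.
\end{lemma}
\begin{proof}
Exchange the two ends by sliding them across the sector. This unlinks one orbit of pairs of lines and affects no other pair. So a tight representative of the new homotopy class has one crossing fewer. Restore the ends by a crossing in a collar. The result is homotopic to the given drawing and has as many crossings. Apply Lemma \ref{surf}.
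\end{proof}

Let $P$ be an embedded turning path in the cover, from a leg $\lambda$ of $\beta$ to a leg $\mu$ of $\beta'$. It {\it starts in} the sector whose face contains its first corner, and {\it ends in} the sector whose face contains its last corner. If $P$ has no crossings, we may take the two sectors on either side of it.

\begin{lemma}\label{path}
{\rm(a)} A line separating these two sectors contains an edge of $P$ other than the first and the last.

{\rm(b)} If an edge of $P$ is interior to a triangle, a band, or the disc cut off by a cap, then the next edge lies in this disc.

{\rm(c)} If $\beta'=\beta$, the path has at most two crossings, and no cap has both ends in the closed interval between $\lambda$ and $\mu$, then $\mu=\lambda\pm1$.
\end{lemma}
\begin{proof}
For (a), push $P$ off the graph into its corners. For (b), a path arriving at a side from within turns along that side. In (c), the path cuts off a disc. A line entering this disc at an intermediate leg or at a reflex corner could leave it only through $\beta$, and would be a forbidden cap.
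\end{proof}

\section{Twisted polygons}

\subsection{One twisted edge}\label{one}
Push a polygon off the graph into its corners. This gives a simple closed curve that crosses each twisted edge once and meets nothing else. It is one-sided exactly when the number of twisted edges is odd.

Call an edge {\it dead} if some closed curve meets the drawing only once, crossing this edge. The same face lies on both sides of a dead edge. So no facial move uses it, and it stays dead under facial flips. It can therefore be twisted or cut without harm to any reduction. If a polygon has just one twisted edge, that edge is dead.

\subsection{Two twisted edges}
Let a polygon $C$ in a drawing $K$ have exactly two twisted edges $e_1,e_2$, with a common vertex $X$. The curve above has an annular neighbourhood $N$ traversed by two arcs. We choose $N$ to contain only the crossing $X$ if $C$ is a 3-gon, and both crossings of $C$ if $C$ is a 2-gon. Let $B$ be the drawing outside $N$.

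\begin{lemma}\label{two}
{\rm(a)} If $B$ is tight and has a cap at $\partial N$, then $K$ has a facial 1-gon whose edge is not $e_1$ or $e_2$.

{\rm(b)} Let $K$ be slack, with one end on each boundary circle. Then either $K$ remains slack when $e_1,e_2$ are cut, or $C$ is a 3-gon and $K$ remains slack when the other two edges at $X$ are cut.
\end{lemma}
\begin{proof}
(a) At a circle with two ends, a cap joins these two ends, and no other arc can cross it. Since faces are discs, its component of $B$ is a disc containing one arc without crossings. This arc closes up to the required 1-gon.

(b) We may assume that $B$ is tight and has no caps. A M\"obius component of $B$ carries a single arc. By Lemma \ref{surf} this arc has a dead edge, and we cut it. An annular component adjacent to $N$ would give a closed curve. So we may assume that both circles of $\partial N$ are regular. No two lines from a rim over $\partial N$ end on the same rim, again because this would give a closed curve.

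Call two adjacent legs a corner pair if they meet at their first crossing inside $N$. A lens of $K$ meets a lift of $N$. In $B$ it continues as a triangle with a base $[p,q]$ such that $(p,p+1)$ is a corner pair. This is immediate if the lens has a tip in the lift. If the lens traverses the lift, it holds on one of the two sides. Now $f(p)>f(q)$, so $q-p$ is odd and $f(q)\ge f(p+1)$. Hence lines $p,p+1$ cross in $B$. They bound a lens that meets $N$ in a single corner, and this lens avoids one of the two stated pairs of edges.
\end{proof}

\subsection{Three twisted edges}
A 3-gon $XUV$ with three twisted edges has a M\"obius band neighbourhood $M$. Its three edges are the {\it inner edges} of $M$. Number the six legs along $\partial M$, modulo $6$, so that the three arcs in $M$ read
$$2\,UX\,3,\qquad 4\,XV\,5,\qquad 6\,VU\,1 .$$
The pairs $(p,p+1)$ with $p$ odd are {\it corner pairs}. The picture has the symmetries $p\mapsto p+2$ and $p\mapsto 7-p$.

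The universal cover of $M$ is a strip, in which the 3-gon lifts to a zigzag. For odd $p$, the line entering the strip at leg $p$ crosses exactly the lines entering at $p+1$ and $p+3$. With a suitable numbering of the opposite rim, the line entering at $p$ leaves at $p+1$ for even $p$, and at $p+5$ for odd $p$.

\begin{lemma}\label{cap}
Suppose that the drawing outside $M$ is tight and has a cap at $\partial M$. Then the whole drawing is slack. Moreover, either some corner pair crosses or forms a cap outside $M$, or a shortest cap is, up to symmetry, $(2,q)$ with $q\ge5$ odd.
\end{lemma}
\begin{proof}
In the first case the corner pair bounds a lens. Suppose we are not in this case. All lines starting inside a shortest cap $(p,q)$ cross it. So $p$ is even and $q$ is odd. Also $q\ne p+1$, as there are no closed curves.

The continuation of this cap through the strip leaves at $q+5$. Line $p+1$ continues to the cap $(p+6,q+6)$ on the opposite rim. So these two lines cross on both sides of the strip.
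\end{proof}

\begin{lemma}\label{pass}
Let a drawing contain disjoint M\"obius bands of this kind. Suppose that their complement is tight and their boundary circles are regular in it. Let $\Delta$ be a lens, minimal under inclusion. Up to symmetry, $\Delta$ can meet a strip only in the following ways:

{\rm(0)} it has a tip over $X$ and leaves through the base $[3,4]$;

{\rm(1)} it has a tip over $X$ and leaves through the base $[5,8]$;

{\rm(2)} it traverses the strip, with bases $[2,4]$ and $[3,5]$;

{\rm(3)} it traverses the strip, with bases $[2,6]$ and $[3,7]$.
\end{lemma}
\begin{proof}
There are no caps, so every line meets every rim at most once. Hence $\Delta$ has two sides, they meet the same rims, and the parts of $\Delta$ outside the strips are triangles and bands. A tip in the strip gives (0) or (1).

Suppose that $\Delta$ traverses the strip. By minimality, a line entering $\Delta$ crosses both sides. Lines $p$ and $p+6$ never meet, so both bases have width less than $6$. Sides of equal parity give (2) and (3). Sides of different parity give the bases $[2,3]$ and $[3,8]$, and then $f(2)\ge f(3)\ge f(8)$, which is false.
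\end{proof}

In case (0) the lens contains no inner edge of the strip. We call cases (1), (2), (3) a {\it terminal}, {\it narrow} and {\it wide passage}. The {\it span} of a passage is the union of its bases: $[5,8]$, $[2,5]$ and $[2,7]$, respectively.

Label an interior leg of a base by $L$ or $R$ if its line crosses the left or right side of $\Delta$ within the strip, and by $O$ otherwise. The labels are
\begin{equation}\label{labels}
[5,8]:LR,\quad [2,4]:R,\quad [3,5]:L,\quad [2,6]:ROR,\quad [3,7]:LOL .
\end{equation}

\section{Certificates}

\subsection{Boxes}
A {\it box} in a Gauss phrase $E$ is one of the following.

{\it Type $6$}: a 3-gon, with the six adjacent half-edges numbered so that the arcs through it read $2\,XU\,3$, $4\,VX\,5$, $6\,UV\,1$.

{\it Type $4$}: an edge $UV$ with $U\ne V$, with the six adjacent half-edges numbered so that the arcs read $5\,U\,3$, $4\,V\,2$, $6\,UV\,1$.

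{\it Type $2$}: two points marked on edges, each with a chosen {\it front} side. The front sides are numbered $2,3$.

Choose disjoint boxes in $E$. Remove the boxes of types $4$ and $6$, and cut at the marked points. Let $A$ be a drawing of the remaining phrase with the following property. For each box of type $v$, the ends $2,\dots,v+1$ lie in this cyclic order on a {\it box circle} of their own (for $v=6$, read $7$ as $1$). Every other end is alone on its circle.

We require that facial flips, called {\it pulling}, transform $A$ into a drawing $A'$ with a collar added at each box circle of type $2$ or $4$. In this collar the legs $v+1$ and $v+2$ cross once. That crossing is the {\it token}, and $(v+1,v+2)$ is the {\it token sector}. A token is {\it at home} in $A$ if the face at its sector is already a triangle based on the sector.

Now fill the box circles of $A'$. For type $6$, attach $M$. For type $4$, attach $M$ with a collar in which the legs $6$ and $1$ stop on two new boundary circles; we call them {\it stubs}. For type $2$, attach a disc in which the legs $2,3$ cross at a point $X$, with a corner facing the sector $(2,3)$, and then end in stubs. The {\it inner edges} of this last filling are its legs $2,3$. Denote the filled drawing by $K$.

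The phrase drawn by $K$ is obtained from $E$ by flips and cuts. Indeed, after pulling, a box of type $4$ forms a box of type $6$ together with its token, and $M$ contains the flip of such a box.

These data are a {\it certificate} for $E$ if $K$ is slack. The colour of the certificate is that of $K$. Its {\it weight} is the sum of $1$, $2$, $3$ over the boxes of types $2$, $6$, $4$, respectively. A certificate of weight zero is just a slack drawing of $E$.

\begin{propo}\label{cert}
Suppose that $E$ has a certificate of colour $c$. Then

{\rm(a)} every deletion in $E$ has colour $c$;

{\rm(b)} every phrase obtained from $E$ by a flip has a certificate of colour $c$.
\end{propo}

A phrase with a 1-gon or 2-gon has a drawing in which this polygon is a face. So Proposition \ref{cert} gives Proposition \ref{peak} for Gauss phrases. With Lemmas \ref{orbit} and \ref{flat}, it proves Theorem \ref{main}. We prove it in Section \ref{end}.

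\subsection{Example}
The only move available in $(PXRY\V QXSY\V SWQPWR)$ is a flip, which gives $(XPRY\V XQSY\V SWPQWR)$. This has a drawing with a lens whose tips are $X,Y$ and whose interior contains $W$. In that drawing the edges $XP,XQ$ of the flipped 3-gon are twisted. The first phrase thus has a certificate with one box of type $2$, marked on the initial edges of the first two words. Its token is $X$.

\subsection{Good certificates}\label{good}
A box is {\it essential} if $K$ becomes tight when its inner edges are cut. A box of type $2$ is {\it degenerate} if its component of $A'$ is a disc, a M\"obius band, or an annulus with two arcs. A certificate of positive weight is {\it good} if all its boxes are essential and none is degenerate.

In a good certificate, every lens contains a lift of an inner edge of every box. Hence $A'$ is tight, and no corner pair of a M\"obius band crosses or forms a cap in $A'$.

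\begin{lemma}\label{dich}
For a good certificate, one of the following holds.

{\rm(I)} All box circles are regular in $A'$.

{\rm(II)} There is only one box. It has type $4$ or $6$, and a shortest cap of $A'$ is $(2,q)$ with $q\ge5$ odd. For type $4$, this cap joins the ends $2$ and $5$, and all caps are its translates.
\end{lemma}
\begin{proof}
Suppose that $K$ contains M\"obius bands, and let $B$ be their complement. It is tight. If $B$ has a cap, apply Lemma \ref{cap} to $A'$ with only the corresponding box filled. This shows that there is no other box, and gives (II). For type $4$ we have $q=5$, since a cap cannot enclose a stub; moreover, at most one arc can join two ends of this box.

If $B$ has no caps, its circles $\partial M$ are regular, since otherwise there would be a closed curve. So Lemma \ref{pass} applies. A base cannot contain a stub. Hence the only possible passage at a box of type $4$ is narrow, with span $[2,5]$.

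Suppose that $A'$ has a cap at such a box. In $B$, each of the pairs of lines $(2,3)$, $(2,4)$, $(3,5)$, $(4,5)$ crosses or ends on a common rim. If the pair contains the cap, it must cross, since no second arc joins two ends of the box. In $A'$, line $3$ is not a cap going left, for then line $5$ would be a cap on a second arc. It is not a cap going right, for it would enclose line $4$ without crossing it. By symmetry line $4$ is not a cap. So the cap joins the ends $2$ and $5$, and line $2$ encloses leg $3$. Both parts of the lens outside the strip are triangles that meet no other box. This gives (II).

A cap at a box of type $2$ makes the box degenerate, as in Lemma \ref{two}(a). In the absence of caps, an annular or M\"obius component with a box circle gives a closed curve or a degenerate box. So (I) holds in all remaining cases.
\end{proof}

In case (I), fix a minimal lens $\Delta$. A {\it piece} is a triangle or band in which a translate of $\Delta$ meets a lift of $A'$. Bases and spans are understood together with all their translates. At a box of type $2$, the lens has tip $X$ and base $[2,3]$, which we also call a span.

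For a narrow or wide passage with span $[2,s]$, we have
\begin{equation}\label{ineq}
f(2)\ge f(3)\ge f(s),\qquad f(2)\ge f(s-1)\ge f(s).
\end{equation}
Two of these inequalities come from the bases. The other two hold because a line labelled $R$ cannot leave $\Delta$ through the right side, and likewise for $L$. Since corner pairs do not cross, a terminal passage gives
\begin{equation}\label{ineq1}
f(6)\ge f(5)\ge f(8)\ge f(7).
\end{equation}

\begin{lemma}\label{Atight}
For a good certificate, $A$ is tight.
\end{lemma}
\begin{proof}
At a box of type $v=2$ or $4$, in case (I), we have $f(v+1)\le f(2)<f(v+2)$. In case (II), lines $5$ and $6$ are caps going in opposite directions. So each token adds a crossing between two disjoint lines, and no pair of lines receives two.
\end{proof}

Lines of $A$ keep the numbers they have in $A'$, although the starting points of lines $1$ and $2$ are exchanged at a box of type $2$ or $4$. These two lines bound a triangle based on the token sector, the {\it wedge}. We call its apex the token as well. A {\it rung} is a line passing through the wedge; it crosses both sides.

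\subsection{Minimal certificates}
A certificate is {\it minimal} if $E$ has no certificate of the same colour and smaller weight.

\begin{lemma}\label{min}
A minimal certificate of positive weight is good, and none of its tokens is at home. In case {\rm(I)}, every box of type $6$ has a narrow or wide passage, or two terminal passages with tips over different crossings.
\end{lemma}
\begin{proof}
Glue an inessential box back into $A$, making its 3-gon, if any, facial. Pull, flip this 3-gon, and fill the other boxes. For suitable twists on the glued edges, the result differs from $K$ only by gluing stubs and by twisting inner edges and, for type $4$, the legs $2,5$. Once the inner edges of $K$ are cut, these two legs lie between faces that meet the boundary. So some reduction of $K$ uses none of the altered edges, and we have a lighter certificate. Thus all boxes are essential.

If pulling leaves a token untouched, we can also lower the weight. A box of type $4$ becomes one of type $6$. For type $2$, we replace the collar by the filling and glue the stubs back.

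At a degenerate box, the lines of $A$ in that component fall into two families of disjoint lines, or the component is a disc with one crossing. No facial flip is possible there, so the token is untouched. Hence the certificate is good, and $A$ is tight. If a token is at home, removing it leaves a tight drawing, and by Lemma \ref{surf} pulling can be done there. So no token is at home.

Finally, suppose that all passages at a box of type $6$ are terminal with tip over $X$. The other tip of $\Delta$ is not the opposite corner of $X$, since the sides would then close up. So $\Delta$ avoids the edge $UV$ and the legs $3,4$. Cut these legs, twist $UV$, and move $U,V$ into $A$. What remains is a box of type $2$ with token $X$, which is pulled home by the now facial flip of $XUV$. The weight has dropped.
\end{proof}

In particular, in a minimal certificate the first crossing on each side of a wedge is with a rung.

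\section{Persistence of certificates}

In Sections \ref{sep}--\ref{miss} we fix a minimal certificate for $E$, of colour $c$ and positive weight, and a polygon $C$ in $E$. We assume by induction that Proposition \ref{cert}(a) holds for certificates of smaller weight.

\subsection{Separating lines}\label{sep}
In this subsection we assume (I) and work in $A'$. As there are no closed curves, at most five lines join two rims. At most two lines join two rims over the same box circle, and two are possible only for type $6$.

\begin{lemma}\label{three}
Let $\sigma\subset\beta$ be a sector in the span of a passage, and $\sigma'$ a sector on another rim $\beta'$. Suppose that no line starting on $\beta$ separates them. Then every piece whose base contains $\sigma$ is a band whose other base contains $\sigma'$, and at least three lines join $\beta$ to $\beta'$. For a narrow or wide passage, lines $2,3,s-1,s$ all do so.
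\end{lemma}
\begin{proof}
We have $f\le\beta'$ to the left of $\sigma$ and $f\ge\beta'$ to the right. Compare with (\ref{ineq}) and (\ref{ineq1}).
\end{proof}

\begin{lemma}\label{seam}
A sector in the span of a passage is separated by some line from every sector on another rim.
\end{lemma}
\begin{proof}
Suppose that no line separates $\sigma\subset\beta$ from $\sigma'\subset\beta'$. Join the two sectors by an arc missing all lines, and use it to define left and right at both ends.

{\it Step 1: $\sigma$ does not lie in both bases of a passage.} Otherwise two bands run to $\beta'$. Their left sides, lines $2,3$, are joined through the near box, and so are their right sides. Since there are no closed curves, the far box is a different box of type $6$, and these two connections link its three arcs in a chain. The ends of any base belong to different arcs of the box. So the middle arc of the chain has one leg $l$ on the left side of one band, and its other leg $r$ on the right side of the other band. On $\beta'$ we thus have bases $[l,l']$ and $[r',r]$, both containing $\sigma'$.

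Suppose that one of them belongs to a narrow or wide passage. By Lemma \ref{three}, two adjacent legs of the middle arc start lines ending on $\beta$. Legs of such lines are distinct modulo $6$, so $r=l+1$; say $l=2$, $r=3$. Then both bases belong to narrow or wide passages, with one span beginning at $2$ and the other ending at $3$. Lemma \ref{three} gives six lines from $\beta'$ to $\beta$, which is impossible.

Otherwise both bases have width $1$ or $3$ and begin at an odd leg. Up to symmetry they are $[3,6]$ and $[5,8]$, with $\sigma'=(5,6)$. By (\ref{ineq1}), lines $4$ and $7$ also end on $\beta$. Again there are six lines.

{\it Step 2.} Take the band containing $\sigma$, and mark the position of $\sigma$ in (\ref{labels}) by a bar. By Step 1, the possibilities are
$$|R,\qquad |ROR,\qquad |LR,\qquad L|R$$
and their mirror images. By symmetry we may assume that there is an $R$ to the right of the bar. This line cannot cross the right side of the lens again, and cannot reach the left side. So it arrives at $\beta'$ as an interior leg to the right of $\sigma'$, where its label is not $R$.

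The far base therefore belongs to a passage, and Step 1 applies to it. It must be $|LR$ or $|ROR$. The same argument, read backwards, shows that the near base is also $|LR$ or $|ROR$. Each of these has only one label other than $R$, so neither base is $|ROR$. Thus both are $|LR$. The two interior lines then join both ends of an arc of the near box to both ends of an arc of the far box. This is a closed curve.
\end{proof}

\subsection{Segments}
We first exclude two configurations.

\begin{lemma}\label{short}
No turning path of $E$ with at most one crossing joins, outside the box,

{\rm(a)} the legs of a corner pair of a box of type $6$, or

{\rm(b)} the back sides of the two marked points of a box of type $2$.
\end{lemma}
\begin{proof}
(a) Flip the box, obtaining $E_1$. Attaching $M$ to $A$ gives a lighter certificate for $E_1$. The path closes up to a 1-gon or 2-gon of $E_1$, whose deletion has colour $c$ by induction. This polygon has no edge in common with the flipped 3-gon, so some drawing makes both facial. This gives $E$ a certificate of colour $c$ and weight zero, a contradiction.

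(b) We may assume that the path does not run through either marked point. Its crossing, if any, then has no lift in the wedge. Indeed, such a lift could only be the apex, and the path would close the sides of the wedge into a closed curve. Remove a disc around this crossing if it lies in $A$, and bring the token home by Lemma \ref{descent}. As in Lemma \ref{min}, the resulting phrase has a lighter certificate. The path and the token form a 1-gon or 2-gon in it, of colour $c$ by induction. Its edges were not used by the flips, so we can glue them to make it facial. Again $E$ has a certificate of weight zero.
\end{proof}

If $C$ meets a box, the boxes divide it into turning paths in $A$. We call these paths, and their lifts, {\it segments}.

\begin{lemma}\label{ret6}
Assume {\rm(I)}. A segment starting in a span or a token sector of a box of type $4$ or $6$ ends at an adjacent leg of the same rim.
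\end{lemma}
\begin{proof}
The segment has at most two crossings. By Lemma \ref{path}(c), it suffices to show that it cannot run from $\sigma\subset\beta$ to $\sigma'\subset\beta'\ne\beta$. A path with at most two crossings that starts in a token sector stays in the wedge. So neither $\sigma$ nor $\sigma'$ is a token sector, and the same lines separate them in $A$ and in $A'$.

By Lemmas \ref{path}(a) and \ref{seam}, the segment has two crossings, and the line $y$ through its middle edge is the only separating line. Thus $C$ has just one crossing in the boxes. So $\beta'$ lies over the same circle as $\beta$, or over a circle with at most two ends. At most two lines join $\beta$ to $\beta'$, and by Lemma \ref{three}, $y$ starts on $\beta$.

If $\sigma=(p,p+1)$, then $y$ is not line $p$ or $p+1$. For otherwise the segment would return to $\beta$ after one crossing, unless the box has type $4$ and $\sigma$ adjoins the token sector, say $\sigma=(2,3)$. In that case the first crossing on line $1$ is with a rung. This rung must cross line $3$ before line $2$ does, since otherwise it would be trapped between lines $1,2,3$.

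We claim that $\sigma$ and $\sigma'$ lie in the two bases of a piece. If $\sigma$ lies in both bases of a passage, take a piece of which $y$ is not a side. If $\sigma$ is the middle sector of a terminal base, use (\ref{ineq1}). Otherwise, by symmetry, $\sigma$ is the first sector of a base $[p,q]$ ending with a corner pair. One of lines $q-1,q$ is not $y$, and $f(q-1)\le f(q)$. Hence $\beta'\le f(q)\le f(p)\le\beta'$. Here $y$ is not line $q$, since line $q-1$ would then be a third line to $\beta'$. This proves the claim. The sides of the piece are the only lines joining $\beta$ to $\beta'$.

Suppose that $\beta'$ lies over the same circle. The box then has type $6$. As $y$ does not end on $\beta'$, Lemma \ref{three} shows that $\sigma'$ lies in no span. So the far base is a corner pair outside all spans. By Lemma \ref{min} there is a narrow or wide passage, and we may assume that its span is $[2,s]$ and that $\sigma'=(1,2)$. On $\beta'$ we have $f(2)=\beta\le f(s)$. By (\ref{ineq}), four lines join the rims, a contradiction.

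Suppose that $\beta'$ lies over a box circle of type $2$. The other leg of the near box used by $C$ runs to a marked point without crossings, so it lies in no base. A wide span, or two different terminal spans, would contain all legs. Hence there is a narrow passage, and $\sigma$ lies in its span $[2,5]$.

If $\sigma=(2,3)$, then lines $2,3,4$ all end on $\beta'$; the sector $(4,5)$ is symmetric. So $\sigma=(3,4)$. Since lines $3,4$ do not cross, we may assume that $y$ is line $2$. Then lines $3,5$ end on $\beta'$, and $f(2)>\beta'$. Consider the wedge at $\beta'$ with a side on line $3$. Its other side lies on a line running from $\beta'$ to a rim on the left of $\beta'$, and $y$ does not cross that line. So a rung of this wedge is different from $y$. But the rung crosses line $3$ and does not end on $\beta'$, so it separates $\sigma$ from $\sigma'$. This is a contradiction.
\end{proof}

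\begin{lemma}\label{ret2}
A segment starting at a box circle of type $2$ has exactly two crossings and ends at an adjacent leg of the same rim.
\end{lemma}
\begin{proof}
We are in case (I). In $A$, let $H$ be the triangle or band with sides on lines $2,3$. Lines $1,4$ start inside its base and leave it at the tokens on lines $2,3$, respectively. By symmetry, let the segment start along line $1$. It first turns onto a rung $y$.

Its second crossing, if any, is interior to a translate of $H$. If the segment starts in the token sector, this crossing lies in the wedge, and is interior to $g^{-1}H$. Otherwise it is interior to $H$, unless $y$ runs without crossings to a point of line $3$ beyond the token. In that case the rung $gy$, after crossing line $4$, would be trapped between lines $1$, $y$, $3$ and $4$.

The segment has at most three crossings, so by Lemma \ref{path}(b) it stays in a translate of $H$. We rename this translate $H$, and let $y,gy$ be rungs of its wedges on lines $2,3$.

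Suppose that the segment returns to $\beta$. It cannot have just one crossing, as the token is not at home. If it had three, both marked points would lie back to back on one edge, contrary to Lemma \ref{short}(b). So the conclusion holds by Lemma \ref{path}(c).

Suppose that $H$ is a band and the segment ends on its other base, on $\beta'$. Let the far box have type $4$ or $6$. The segment has at most two crossings, so it starts in the sector $(2,3)$. By Lemma \ref{ret6}, the far base is a corner pair. Then $y$ and $gy$ both cross $H$ from side to side, contrary to Lemma \ref{path}(a).

Let the far box have type $2$. We claim that $y$ does not end on $\beta'$. Otherwise $y$ is a translate of line $3$ and crosses line $2$ at the far token. The two wedges on line $2$ then cover that whole side of $H$. A line crossing line $2$ as a rung of either wedge also enters a translate of $H$, through the translate of line $3$. This applies to $y$. It cannot end in that translate of $H$, because the lines entering $H$ across line $3$ and ending in $H$ are translates of line $2$. So $y$ leaves through the other side, again as a rung, and so on forever. This is absurd. By symmetry, $gy$ does not end on $\beta'$ either.

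Thus $y$ and $gy$ separate $\beta$ from $\beta'$. The same holds for two rungs $z,hz$ at $\beta'$, where $h$ generates the stabilizer of $\beta'$. By Lemma \ref{path}(a), $\{y,gy\}=\{z,hz\}$. Deck transformations act freely on lines, so $g=h^{\pm1}$. This contradicts regularity.
\end{proof}

\subsection{Polygons meeting a box}

\begin{lemma}\label{meet}
Suppose that $C$ meets a box and is not itself a box of type $6$. Then $C$ is a 3-gon, and $E$ has a certificate of colour $c$ in which $C$ misses the boxes and has at most one twisted edge.
\end{lemma}
\begin{proof}
{\it Type $4$.} If $C$ passes through $U$ or $V$, it has a segment starting on the box circle. This segment returns to an adjacent leg. In case (I) this is Lemma \ref{ret6}. In case (II), a rung crosses two caps going in opposite directions, so it is itself a cap, and $q\ge9$. Then every leg lies strictly inside two caps of $A$. The second edge of the segment is interior to one of their discs, and Lemma \ref{path}(b),(c) applies.

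The only adjacent legs whose lines cross in $A$ bound the token sector, and the token is not at home. So the segment has two crossings. But then $C$ has just one crossing in the box, and its corner there uses leg $6$ or $1$. This is a contradiction.

{\it Type $6$.} If $C$ shares two edges with the box, its third edge closes an arc of the box into a closed curve. If it shares one edge, the rest of $C$ gives a closed curve or contradicts Lemma \ref{short}(a). So $C$ passes each crossing of the box through two legs $\lambda,\lambda+3$.

The segment from $\lambda$ cannot end at $\lambda\pm1$. If it did, it would have one crossing, and an edge would join $\lambda+3$ to $\lambda+3\pm1$. One of these two pairs is a corner pair, contrary to Lemma \ref{short}(a).

Assume (II). If neither $\lambda$ nor $\lambda+3$ lies strictly inside a translate of the cap, then $q=5$ and the legs are $2,5$. The other two crossings of $C$ are those of the cap with lines $3,4$. The edge between them identifies these two arcs and gives a closed curve.

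So let $2<\lambda<q$. By Lemma \ref{path}, the segment must leave the disc of the cap. Its middle edge therefore lies on the cap, and its last edge lies on a line $r$ with $2<r<q$, ending at a leg $\mu\equiv\lambda+3$. If $q=5$, we may take $\lambda=3$ and $r=4$. Then legs $5,6$ have a common first crossing, contrary to Lemma \ref{short}(a). If $q\ge7$, then $\mu$ also lies strictly inside a translate of the cap; for $q=7$ this is because line $r$ is not such a translate. Reading the segment backwards, we find that its middle edge lies on this translate, which is thus $(2,q)$ itself. Then line $r$ is a shorter cap, a contradiction.

Assume (I). By Lemma \ref{ret6}, neither of the segments at $\lambda,\lambda+3$ starts in a span. Take these legs to be $2,5$. The only possible spans are $[2,5]$ and $[5,8]$, and they do not both occur. By Lemma \ref{min}, the span is $[2,5]$. So both segments have crossings, and they start in $(1,2)$ and $(5,6)$. By Lemma \ref{ret2}, no marked point lies between them. They are therefore a single segment.

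Neither $[1,2]$ nor $[5,6]$ is a base. Such a base would belong to a band containing the whole segment, and the other base of this band would be the other of the two. Then $\Delta$ would contain no inner edge. Hence $\Delta$ avoids the legs $6$ and $1$.

Cut these two legs and turn the box into one of type $4$, with the token $X$ at home. This is a certificate of colour $c$. It is good: its boxes remain essential, and no token of type $2$ is at home. The polygon $C$ now misses the boxes, and its two edges at $X$ are untwisted. By Lemma \ref{Atight} it is not a 2-gon. This is the required certificate.

{\it Type $2$.} In the remaining case, $C$ meets only boxes of type $2$. By Lemma \ref{ret2}, a segment with two crossings joins the front sides of such a box. The rest of $C$ contradicts Lemma \ref{short}(b).
\end{proof}

\subsection{Polygons missing the boxes}\label{miss}

\begin{lemma}\label{shield}
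Let $C$ lie in $A$ and have two or three twisted edges. Let $N$ be its annulus or M\"obius band. Then pulling can be done outside $N$, after changing $A'$ by facial flips.
\end{lemma}
\begin{proof}
By Lemmas \ref{descent} and \ref{surf}, it suffices to show that no lift of $N$ meets a wedge. Since $A$ is tight, Lemmas \ref{two}(a) and \ref{cap} show that there are no caps at $\partial N$. So a line meets each lift of a circle of $\partial N$ at most once.

If such a lift $b$ meets a wedge, it crosses both lines $1$ and $2$. This is impossible in case (II), where these lines are caps. In case (I), the rims beyond $b$ form an interval, and
$$f(1)<f(v+1)\le f(2).$$
So line $v+1$ crosses $b$. Being the $g$-translate of line $1$, it also crosses $gb$. The same number of lifts of $\partial N$ separate $b$ and $gb$ from $\beta$, and therefore $b=gb$.

It follows that the box circle and a circle of $\partial N$ cobound an annulus outside $N$. Neither circle has caps, so they have equally many ends, namely two. The first crossing on line $1$ is then with another line starting on $\beta$. Such a line is a $g$-translate of line $1$ or $2$, and cannot cross both. So it is not a rung, contrary to Lemma \ref{min}.
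\end{proof}

\subsection{Proof of Proposition \ref{cert}}\label{end}
We use induction on the weight, and may assume that the certificate is minimal. Let $C$ be a polygon of $E$. If $C$ is a box of type $6$, attaching $M$ to $A$ gives a certificate for the flipped phrase. Otherwise, by Lemma \ref{meet}, we may assume that $C$ lies in $A$. That lemma may replace the certificate by a non-minimal one, but only for a 3-gon with at most one twisted edge, where minimality is not needed below.

Suppose that $C$ has no twisted edge. If it is a 3-gon, flip it in $A$. If it is a 1-gon or 2-gon, then $A$ is slack. The weight is then zero by Lemmas \ref{min} and \ref{Atight}, and the deletion has colour $c$ by Lemma \ref{surf}.

Suppose that $C$ has one twisted edge. By Section \ref{one}, this edge is dead in $A$, after pulling, and in $K$. Twisting it everywhere gives a certificate of the same colour and weight, to which the previous case applies.

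In the remaining cases, Lemma \ref{shield} lets us assume that $N$ is untouched by pulling and lies in $K$. (For weight zero there is nothing to pull.) If $C$ has three twisted edges, remove $N$ from $A$ and $A'$ and declare the flipped 3-gon a new box of type $6$. This does not change $K$, so it gives a certificate for the flipped phrase.

Finally, let $C$ have two twisted edges $e_1,e_2$, and apply Lemma \ref{two}(b) to $K$. Suppose that $K$ remains slack when $e_1,e_2$ are cut. Twisting them everywhere gives a certificate of the same colour and weight in which $C$ is facial, and the first case applies.

Otherwise $C$ is a 3-gon, and $K$ remains slack when the other two edges at $X$ are cut. Mark these edges, with the front sides towards $X$, as a new box of type $2$ with token $X$. The new filled drawing is $K$ cut at the marked edges. In the new drawing $A$, the corner of $X$ faces the other sector; that is, $e_1$ and $e_2$ have been twisted. So $C$ is facial there, and we flip it. This completes the proof of Proposition \ref{cert} and of Theorem \ref{main}. \qed

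\subsection{Remarks}
1. In the language of \cite{ma1}, Theorem \ref{main} classifies long free knots and, more generally, free tangles without closed components.

2. The absence of closed curves is used throughout Sections 4--6. The theorem makes no claim about closed free knots, for which cyclic shifts of the word are also allowed. For flat links with several closed components, the corresponding uniqueness statement is known to fail \cite{fr}.

\begin{thebibliography}{FYY}

\bibitem[Ca]{ca} P. Cahn, \emph{A generalization of Turaev's virtual string cobracket and self-intersections of virtual strings}, Commun. Contemp. Math. 19 (2017).

\bibitem[Ch]{ch} J. Chen, \emph{Connected sum and crossing numbers of flat virtual knots}, arXiv:2312.03994.

\bibitem[Fr]{fr} D. Freund, \emph{Complexity of virtual multistrings}, arXiv:1709.01340.

\bibitem[FYY]{fyy} T. Fukunaga, T. Yamaguchi, T. Yamanoi, \emph{Simplified numerical form of universal finite type invariant of Gauss words}, arXiv:1209.0287.

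\bibitem[Gi1]{gi1} A. Gibson, \emph{Homotopy invariants of Gauss words}, Math. Ann. 349 (2011), 871--887.

\bibitem[Gi2]{gi2} A. Gibson, \emph{Factorization of homotopies of nanophrases}, arXiv:0910.5281.

\bibitem[GS]{gs} M. de Graaf, A. Schrijver, \emph{Making curves minimally crossing by Reidemeister moves}, J. Combin. Theory Ser. B 70 (1997), 134--156.

\bibitem[HS]{hs} J. Hass, P. Scott, \emph{Shortening curves on surfaces}, Topology 33 (1994), 25--43.

\bibitem[Ma1]{ma1} V. O. Manturov, \emph{Parity in knot theory}, Sb. Math. 201 (2010), 693--733.

\bibitem[Ma2]{ma2} V. O. Manturov, \emph{On groups $G_n^2$ and Coxeter groups}, arXiv:1512.09273.

\bibitem[Ti]{ti} J. Tits, \emph{Le probl\`eme des mots dans les groupes de Coxeter}, Symposia Mathematica 1, Academic Press, 1969, 175--185.

\bibitem[Tu1]{tu1} V. Turaev, \emph{Coalgebras of words and phrases}, arXiv preprint, 2004.

\bibitem[Tu2]{tu2} V. Turaev, \emph{Topology of words}, Proc. Lond. Math. Soc. (3) 95 (2007), 360--412.

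\bibitem[Tu3]{tu3} V. Turaev, \emph{Knots and words}, Int. Math. Res. Not. (2006), Art. ID 84098.

\end{thebibliography}
\end{document}
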